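\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{coro}{Corollary}
\newtheorem*{weiss}{Weiss' Theorems}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Op}{\mathrm{O}_{p'}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Ho}{\mathrm{H}}

\title{Sylow subgroups of group bases\\ beyond $p$-constrained groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be finite groups with isomorphic integral group rings, let
$p$ be a prime, and let $L$ be the preimage in $G$ of the layer of
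$G/\Op(G)$. It is shown, with no hypothesis on $G$, that $G/L$ and the
corresponding quotient of $H$ have isomorphic Sylow $p$-subgroups and
$p$-fusion systems. If the components of $G/\Op(G)$ are simple and have
outer automorphism groups of order prime to $p$, then $G$ and $H$
themselves have isomorphic Sylow $p$-subgroups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $H$ a \emph{group basis} of $\ZZ G$, that is,
a group of units of augmentation one which is a $\ZZ$-basis of $\ZZ G$.
Hertweck \cite{He01} showed that $H$ need not be isomorphic to $G$. The main
positive result is the F$^*$-Theorem of Roggenkamp and Scott, which extends
their theorem on $p$-groups \cite{RS} and is proved in \cite{HK,He06}. In
its form for group bases it shows that $\ZZ G$ determines $G/\Op(G)$ when
$G$ is $p$-constrained. In particular the Sylow subgroups of a solvable
group are determined by its integral group ring \cite{KR}.

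Are the Sylow $p$-subgroups of $G$ and $H$ isomorphic for every finite group
$G$? This is a weak form of Scott's defect group question \cite{Sc}; see
\cite{MR} for a survey. The answer is also known to be yes when the Sylow
$p$-subgroups of $G$ are abelian \cite{KS}. The proof of the F$^*$-Theorem
starts from a normal $p$-subgroup containing its centralizer, so it stops
as soon as $G/\Op(G)$ has a component. For a wreath product $S\wr X$ with
$S$ non-abelian simple of order divisible by $p$, there is no non-trivial
normal $p$-subgroup to start from, and $X$ can be any finite group. The
purpose of this paper is to show that the cohomology of the components can
take over the role of the normal $p$-subgroup.

We use the following facts about a group basis $H$ (see \cite{Se} for (a)
and (b), and \cite{KLST} for (c)).
\begin{enumerate}
\item[(a)] The class sums of $H$ are the class sums of $G$. Corresponding
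classes have the same length and consist of elements of the same order.
\item[(b)] There is an isomorphism $N\mapsto N^*$ between the lattices of
normal subgroups of $G$ and $H$ such that $|N|=|N^*|$, the sums of the
elements of $N$ and of $N^*$ are equal, and $H/N^*$ is a group basis of
$\ZZ[G/N]$ under the natural map.
\item[(c)] Corresponding chief factors of $G$ and $H$ are isomorphic.
\end{enumerate}

The \emph{components} of a finite group are its subnormal quasisimple
subgroups, and its \emph{layer} is their product. In the three theorems
below, $G$ is a finite group, $H$ is a group basis of $\ZZ G$ and $p$ is any
prime.

\begin{thmA}
Let $L$ be the preimage in $G$ of the layer of $G/\Op(G)$. Then $G/L$ and
$H/L^*$ have isomorphic Sylow $p$-subgroups and isomorphic $p$-fusion
systems.
\end{thmA}

If $G$ is $p$-constrained then $L=\Op(G)$, and Theorem~A is the known
consequence of the F$^*$-Theorem. In general $G/L$ is not $p$-constrained;
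indeed any finite group occurs as $G/L$. The next theorem recovers the whole
Sylow subgroup.

\begin{thmB}
Suppose that every component of $G/\Op(G)$ is simple and has outer
automorphism group of order prime to $p$. Then $G$ and $H$ have isomorphic
Sylow $p$-subgroups.
\end{thmB}

Nothing is assumed here about the other composition factors of $G$. The
lists of outer automorphism groups and Schur multipliers in \cite{GLS} give
the following.

\begin{coro}
Let $p\geq5$. Then $G$ and $H$ have isomorphic Sylow $p$-subgroups, except
possibly when the simple quotient of some component of $G/\Op(G)$ is a group
of Lie type with a field automorphism of order $p$, or is
$\mathrm{PSL}_n(q)$ with $p\mid(n,q-1)$, or $\mathrm{PSU}_n(q)$ with
$p\mid(n,q+1)$.
\end{coro}

Both theorems rest on a rigidity property of the group which permutes the
components.

\begin{thmC}
Let $K$ be the kernel of the action of $G$ on the set of components of
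$G/\Op(G)$. Then $G/K\cong H/K^*$.
\end{thmC}

For example, if $S$ is a non-abelian simple group and $X$, $Y$ are
permutation groups, then $\ZZ[S\wr X]\cong\ZZ[S\wr Y]$ implies $X\cong Y$
(take $p=2$), although $\ZZ X\cong\ZZ Y$ does not.

The Sylow question is not settled here in full. Beyond Theorem~A, one would
have to identify the outer automorphisms of $p$-power order which $G$
induces on its components, and the way in which the centers of the
components are embedded. The hypothesis of Theorem~B removes these two
problems.

Section~2 contains the new ingredient. The algebra
$\Ext^*_{kG}(k[G/K],k[G/K])$ is a skew group algebra in two ways, once for
$G$ and once for $H$. Comparing the two gives a decomposition of $k[G/K]$
into lines which depends on a point of a projective variety. It has no poles
in codimension one, so it is constant. Section~3 combines this with the
bimodule method of Roggenkamp, Scott and Weiss, in the form in which
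Hertweck uses it in \cite{He06}. Lemma~\ref{modp} is a variant of his use of
the Ward--Coleman Lemma. The classification of finite simple groups enters
the proofs of Theorems~A and B through Schreier's conjecture and through
(c). We need two results from \cite{We}; see also
\cite[Theorems (50.1), (50.2)]{Se}.

\begin{weiss}
Let $U$ be a finite $p$-group and $M$ a $\ZZ_pU$-lattice.
\begin{enumerate}
\item[{\rm(W1)}] If $N$ is a normal subgroup of $U$ such that $M$ is free
over $\ZZ_pN$ and the fixed point lattice $M^N$ is a permutation lattice for
$U/N$, then $M$ is a permutation lattice.
\item[{\rm(W2)}] If $M/pM$ is a permutation module and $\zeta$ is a
primitive $p$-th root of unity, then $\ZZ_p[\zeta]\otimes M$ is monomial,
that is, a direct sum of lattices induced from lattices of rank one.
\end{enumerate}
\end{weiss}

Throughout, $k$ is an algebraic closure of the field with $p$ elements.

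\section{Rigidity of skew group algebras}

The aim of this section is Proposition~\ref{top}. It is deduced from a
statement about graded algebras.

Let $\EE=\bigoplus_{n\geq0}\EE_n$ be a graded $k$-algebra which is a skew
group algebra in two ways,
\[ \EE=C\rtimes\Gamma=C'\rtimes\Gamma'. \]
Here $C$ and $C'$ are finitely generated, graded-commutative, graded
subalgebras with $C_0=C'_0=k$, and $\Gamma$ and $\Gamma'$ are finite groups
of units of $\EE_0$ normalizing $C$ and $C'$, respectively. Thus
$\EE_0=k\Gamma=k\Gamma'$ and $|\Gamma|=|\Gamma'|$.

A \emph{point} of $C$ with values in an integral domain $\OO\supseteq k$ is
a $k$-algebra homomorphism $x:C\to\OO$. We call $x$ \emph{free} if its
stabilizer in $\Gamma$ is trivial. Put
\[ \EE(x)=\EE\otimes_C\OO . \]
This is a left module for $\EE\otimes_k\OO$, and we identify it with
$\OO\Gamma$. The algebra $\EE_0$ acts by left multiplication, and $C$ acts
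diagonally on the basis $\Gamma$, through the conjugates of $x$.

Let $\kappa\supseteq k$ be an algebraically closed field. By Clifford
theory, the finite-dimensional simple $\EE\otimes_k\kappa$-modules are the
modules induced from $C\rtimes I$, where $I$ is the stabilizer of a
$\kappa$-valued point, of a simple $\kappa I$-module on which $C$ acts
through that point. Such a module has dimension $|\Gamma:I|\,d$ with
$d^2\leq|I|$. The same description holds for $C'$ and $\Gamma'$.

\begin{lem}\label{lines}
Let $x$ be a free point of $C$ with values in $\kappa$. Then $\EE(x)$ is
simple. It is the direct sum of $|\Gamma|$ lines on which $C'$ acts through
pairwise distinct points, and $\Gamma'$ permutes these lines regularly.
\end{lem}
\begin{proof}
The module is simple of dimension $|\Gamma|=|\Gamma'|$ by the first
description. In the second description it has dimension $|\Gamma':I'|\,d$
with $d^2\leq|I'|$. This forces $I'=1$.
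\end{proof}

We call these lines the \emph{eigenlines} of $x$. The projections onto them
lie in $\End_k(k\Gamma)\otimes_k\kappa$. The next lemma says that they stay
bounded when $x$ degenerates mildly.

\begin{lem}\label{bounded}
Let $\OO\supseteq k$ be a complete discrete valuation ring with maximal
ideal $\mathfrak m$, algebraically closed residue field and quotient field
$F$. Let $x$ be a free point of $C$ with values in $\OO$ whose eigenlines
are defined over $F$. Suppose that the stabilizer $I$ of the reduction
$\bar x$ is trivial, or that $|I|=2$ and $p$ is odd. Then the projections
onto the eigenlines of $x$ lie in $\End_k(k\Gamma)\otimes_k\OO$.
\end{lem}
\begin{proof}
Put $M=\EE(x)$. The algebra $C'$ acts on the eigenlines through the
$\Gamma'$-conjugates of a free point $y$, which has values in $\OO$ because
$C'$ preserves $M$. Collecting those conjugates which have the same
reduction decomposes $M$ into a direct sum of $C'$-sublattices. If $I=1$,
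the reductions are pairwise distinct by Lemma~\ref{lines} applied to
$\bar x$, and we are done.

Let $I=\langle\tau\rangle$ have order $2$, with $p$ odd. Then
$M/\mathfrak mM$ is the direct sum of two non-isomorphic simple modules
$T_1$, $T_2$ of dimension $|\Gamma|/2$. So the stabilizer $I'$ of $\bar y$
has a simple module of dimension $|I'|/2$. This gives $|I'|\leq4$, and then
$I'=\langle\tau'\rangle$ has order $2$, since groups of order $4$ are
abelian.

Let $\ell_i$ be the composition length of the largest quotient of $M$ all of
whose composition factors are isomorphic to $T_i$. We compute $\ell_1$ and
$\ell_2$ in two ways. Let $M_y$ be the summand of $M$ belonging to $\bar y$.
It has rank two, $M$ is induced from the $C'\rtimes I'$-lattice $M_y$, and
induction is a bijection on submodules. The element $\tau'$ interchanges the
two eigenlines in $F\otimes M_y$. So $M_y$ has a basis of eigenvectors of
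$\tau'$ with eigenvalues $1$ and $-1$, and in this basis the difference of
the two projections is
\[ J=\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix}\qquad
\text{for some } a\in F^\times . \]
An element of $C'$ which commutes with $\tau'$ acts on $M_y$ as a scalar. An
element $c$ which anticommutes with $\tau'$ acts as $y(c)J$. Let $\nu$ be
the valuation of $F$, and let $n$ be the least value of $\nu(y(c))$ for such
$c$; it is finite because $y$ is free. Factoring out the submodule generated
by either basis vector shows that
\[ \{\ell_1,\ell_2\}=\{n+\nu(a),\,n-\nu(a)\}. \]

The same computation applies to $C\rtimes I$ and the lattice
$\OO\oplus\OO\tau\subseteq M$, with the basis $1+\tau$, $1-\tau$. There the
difference of the two projections interchanges the basis vectors, so
$\ell_1=\ell_2$. Hence $\nu(a)=0$, and the projections $(1\pm J)/2$ preserve
$M_y$. Conjugation by $\Gamma'$ gives the assertion for all eigenlines.
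\end{proof}

\begin{prop}\label{rigid}
Let $V$ be a non-empty $\Gamma$-stable set of $k$-valued points of $C$,
defined by a graded ideal. Assume the following.
\begin{enumerate}
\item[{\rm(i)}] Some free point lies on every irreducible component of $V$.
\item[{\rm(ii)}] In each irreducible component of $V$, the points whose
stabilizer has order greater than $2$ (greater than $1$, if $p=2$) form a
subset of codimension at least $2$.
\end{enumerate}
Then there are a unit $w$ of $k\Gamma$, an isomorphism
$\theta:\Gamma'\to\Gamma$ and a homomorphism $\lambda:\Gamma'\to k^\times$
such that
\[ whw^{-1}=\lambda(h)\theta(h)\qquad\text{for all }h\in\Gamma'. \]
\end{prop}
\begin{proof}
Let $V_1$ be an irreducible component of $V$. Its coordinate ring is a
graded domain. Let $A$ be its normalization, a graded domain with $A_0=k$,
and let $F$ be the quotient field of $A$. By (i), the generic point
$x:C\to A$ is free. Let $e_1,\dots,e_{|\Gamma|}$ be the projections onto its
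eigenlines. Since the eigenvalues are distinct, the $e_i$ are defined over a
separable closure of $F$. For a linear form $f$ on $\End_k(k\Gamma)$, the
polynomial
\[ \pi_f(t)=\prod_i\bigl(t-f(e_i)\bigr) \]
therefore has coefficients in $F$.

Let $\mathfrak q$ be a prime of height one in $A$. Choose a ring $\OO$ as in
Lemma~\ref{bounded} which dominates $A_{\mathfrak q}$ and over whose
quotient field the $e_i$ are defined. The stabilizer of $\bar x$ fixes
pointwise a subvariety of codimension one in $V_1$. By (ii) and
Lemma~\ref{bounded}, all $f(e_i)$ lie in $\OO$. So the coefficients of
$\pi_f$ lie in every $A_{\mathfrak q}$, and hence in $A$.

A homogeneous element of $C'$ of degree $n$ acts on $\EE(x)=A\Gamma$ by a
matrix with entries in $A_n$. The grading action of $k^\times$ on $A$
multiplies this matrix by a scalar, so it leaves the set of eigenlines
unchanged. Hence the coefficients of $\pi_f$ lie in $A_0=k$. As $f$ is
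arbitrary, all $e_i$ lie in $\End_k(k\Gamma)$.

We have found a decomposition of $k\Gamma$ into lines with respect to which
$C'$ acts diagonally on $\EE(z)$ for every $z\in V_1$. If $z$ is free, it is
the decomposition into the eigenlines of $z$. By (i) the decomposition is
the same for all components of $V$.

For $\gamma\in\Gamma$, right multiplication by $\gamma$ is an isomorphism of
$\EE$-modules from $\EE(z)$ to $\EE(z')$, where $z'$ is a conjugate of $z$.
So $\Gamma$ permutes our lines from the right, while $\Gamma'$ permutes them
regularly from the left. Let $kv$ be one of the lines. Then $v$ generates
$k\Gamma$ as a left module, so it is a unit. For each $\gamma\in\Gamma$
there is a unique $h\in\Gamma'$ with $hv\in k^\times v\gamma$. The map
$\gamma\mapsto h$ is a homomorphism, and it is injective because $v$ is a
unit. Let $\theta$ be its inverse and put $w=v^{-1}$.
\end{proof}

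For a finite group $X$, let $V_X$ be the variety of $k$-valued points of
$\Ho^*(X,k)$. We recall the following (see \cite{Qu} and
\cite[Chapter 5]{Be}). The irreducible components of $V_X$ are the images of
the varieties $V_A$, where $A$ runs through the maximal elementary abelian
$p$-subgroups of $X$, and the image of $V_A$ has dimension the rank of $A$.
The variety of a direct product is the product of the varieties. If $Y$ is
normal in $X$, then $V_Y\to V_X$ is a finite map whose non-empty fibers are
the orbits of $X$.

For a normal subgroup $Y$ of $G$, regard $k[G/Y]$ as a right $kG$-module.
Shapiro's lemma identifies its Yoneda algebra with a skew group algebra,
\begin{equation}\label{ext}
\Ext^*_{kG}(k[G/Y],k[G/Y])=\Ho^*(Y,k)\rtimes G/Y ,
\end{equation}
the part of degree zero being $k[G/Y]$ acting by left multiplication. By
(b), the same graded algebra is $\Ho^*(Y^*,k)\rtimes H/Y^*$.

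\begin{prop}\label{top}
Suppose that $\Op(G)=1$, and let $K$ be the kernel of the action of $G$ on
its set $\Omega$ of components. Then there are a unit $w$ of $k[G/K]$, an
isomorphism $\theta_0:H/K^*\to G/K$ and a homomorphism
$\lambda:H/K^*\to k^\times$ such that $whw^{-1}=\lambda(h)\theta_0(h)$ for
all $h\in H/K^*$.
\end{prop}
\begin{proof}
We may assume that $\Omega$ is not empty. The centralizer of the layer lies
in $K$. After factoring it out, the image of the layer is a normal subgroup
$Y=\prod_{\omega\in\Omega}S_\omega$ of $G$ contained in $K$. The $S_\omega$
are non-abelian simple groups of order divisible by $p$, and $G/K$ permutes
them faithfully. We apply Proposition~\ref{rigid} to the algebra
\eqref{ext} for the normal subgroup $K$, with $V$ the image of
$V_Y=\prod V_{S_\omega}$ in $V_K$. The components of $V$ are the images of
those of $V_Y$. The stabilizer in $G/K$ of a point of $V$ is the image of
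the stabilizer in $G$ of a point of $V_Y$ above it.

Let $Z_\omega$ be a subgroup of order $p$ in the center of a Sylow
$p$-subgroup of $S_\omega$. Every maximal elementary abelian $p$-subgroup of
$S_\omega$ contains a conjugate of $Z_\omega$. So the image of
$V_{Z_\omega}$ is a curve lying on all components of $V_{S_\omega}$. Choose
points $v_\omega$ on these curves such that no element of $G$ takes
$v_\omega$ to $v_{\omega'}$ for $\omega\neq\omega'$. The image of
$(v_\omega)$ in $V$ is then a point as required in (i).

Now let $\prod D_\omega$ be a component of $V_Y$, and let $g\in G\setminus
K$. For a point fixed by $g$, the coordinates along a cycle of $g$ on
$\Omega$ are determined by any one of them. Hence the fixed points of $g$
have codimension at least $2$ in $\prod D_\omega$, unless $g$ acts on
$\Omega$ as a transposition of two indices with $\dim D_\omega=1$. In that
case $S_\omega$ has a maximal elementary abelian subgroup of order $p$, and
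so has $p$-rank one. For $p=2$ this is excluded by the theorems of Burnside
and of Brauer and Suzuki. For any $p$, a permutation group of order greater
than $2$ contains a non-trivial element which is not a transposition. This
proves (ii).
\end{proof}

\section{Proof of the theorems}

By (b) we may replace $G$ by $G/\Op(G)$, so from now on $\Op(G)=1$.
Theorem~C is contained in Proposition~\ref{top}.

Let $E$ be the layer of $G$, let $K$ be as in Proposition~\ref{top}, and put
$\Pi=G/K$. Define $X$ by $X/E=\Op(K/E)$, and put
\[ \bar G=G/X,\qquad \bar H=H/X^*,\qquad \bar K=K/X,\qquad
N=\mathrm O_p(\bar K). \]
Let $P$ and $Q$ be Sylow $p$-subgroups of $G/E$ and $H/E^*$. We identify
them with their images in $\bar G$ and $\bar H$. The group ring of any
quotient of $\bar G$ is a module for $\bar G\times\bar H$ by
$m\cdot(g,h)=g^{-1}mh$. We set $M=\ZZ_p\bar G$. Our first goal is to show
that $M$ is a permutation lattice for $P\times Q$.

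We use standard properties of $p$-permutation modules \cite{Br}. A direct
summand of a permutation module for a $p$-group is a permutation module, and
its permutation basis is determined up to isomorphism. Moreover,
$p$-permutation modules and all homomorphisms between them lift to
$p$-permutation lattices. For a $p$-subgroup $U$, the Brauer quotient $W(U)$
of a $p$-permutation module $W$ has as a basis the $U$-fixed elements of a
basis permuted by $U$.

\begin{lem}\label{constr}
We have $\Cen_{\bar K}(N)\leq N$. Thus $\bar K/N$ embeds in $\Out(N)$.
\end{lem}
\begin{proof}
The normal subgroup $\Cen_G(E)$ has no components and no non-trivial normal
$p'$-subgroup. The same is true of its quotient by the central $p$-subgroup
$\mathrm Z(E)$. This quotient is $E\,\Cen_G(E)/E$, and it embeds as a normal
subgroup in $\bar K$. The group $K/E\,\Cen_G(E)$ embeds in a product of
outer automorphism groups of simple groups, so it is solvable by Schreier's
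conjecture. Hence $\bar K$ has no components. Since $\Op(\bar K)=1$, its
generalized Fitting subgroup is $N$.
\end{proof}

\begin{lem}\label{modp}
The module $k[\bar G/N]$ is a permutation module for $P\times Q$.
\end{lem}
\begin{proof}
Let $N^*\leq\bar H$ correspond to $N$. The lattice $M$ is free over
$N\times1$, and $1\times N^*$ acts trivially on
$M^{N\times1}\cong\ZZ_p[\bar G/N]$. By (W1), $M$ has a basis $\mathcal B$
which is permuted by $N\times N^*$. Both factors act freely on $\mathcal B$,
and they have the same orbits. So the stabilizer of each element of
$\mathcal B$ is the graph $\Delta_\varphi$ of an isomorphism
$\varphi:N^*\to N$. The images of the elements of $\mathcal B$, one for each
orbit, form a basis of $k[\bar G/N]$.

Let $\Phi$ be the set of isomorphisms $N^*\to N$ modulo inner automorphisms
of $N$. For $\varphi\in\Phi$, let $B_\varphi$ be the $k$-span of the image
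of $M^{\Delta_\varphi}$ in $k[\bar G/N]$. A non-trivial
$\Delta_\varphi$-orbit on $\mathcal B$ lies in one $N$-orbit and has length
divisible by $p$, so its sum maps to zero. Thus $B_\varphi$ is spanned by
the images of those orbits whose stabilizers belong to $\varphi$, and
\[ k[\bar G/N]=\bigoplus_{\varphi\in\Phi}B_\varphi . \]
The definition of $B_\varphi$ does not involve $\mathcal B$. Hence
$\bar G\times\bar H$ permutes these summands according to its action on
$\Phi$.

By Lemma~\ref{constr}, $\bar K/N$ acts freely on $\Phi$. The module of
coinvariants of $k[\bar G/N]$ under $\bar K\times 1$ is $k\Pi$. It follows
that each $B_\varphi$ maps injectively to $k\Pi$, that its image depends
only on the $\bar K$-orbit of $\varphi$, and that $k\Pi$ is the direct sum
of these images, one for each orbit. So if $T$ is the stabilizer of
$\varphi$ in $P\times Q$, then $B_\varphi$ is isomorphic to a direct summand
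of the $kT$-module $k\Pi$.

The homomorphism $\lambda$ of Proposition~\ref{top} is trivial on
$p$-elements. Therefore $P\times Q$ permutes the basis
\begin{equation}\label{basis}
\{\gamma w\mid\gamma\in\Pi\}
\end{equation}
of $k\Pi$. So $B_\varphi$ is a permutation module for $T$. Finally,
$k[\bar G/N]$ is a direct sum of modules induced from such $B_\varphi$.
\end{proof}

\begin{prop}\label{perm}
The lattice $M$ is a permutation lattice for $P\times Q$.
\end{prop}
\begin{proof}
Put $G_1=\bar G/N$, $H_1=\bar H/N^*$, $P_1=P/N$ and $Q_1=Q/N^*$. By (W1) it
is enough to show that $\ZZ_pG_1$ is a permutation lattice for
$P_1\times Q_1$. Extension of scalars does not affect this property, by the
Noether--Deuring theorem. By Lemma~\ref{modp} and (W2), the lattice
$\ZZ_p[\zeta]G_1$ is a direct sum of lines permuted by $P_1\times Q_1$. We
have to show that the stabilizer of each line acts trivially on it.

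Let $t$ be the character of $G_1\times Q_1$ on $\ZZ_pG_1$. By (a) and the
orthogonality relations,
\[ t(g,h)=\begin{cases}|\Cen_{H_1}(h)|&\text{if the classes of $g$ and $h$
correspond,}\\0&\text{otherwise.}\end{cases} \]
By Lemma~\ref{modp}, $kG_1$ is a $p$-permutation module for
$G_1\times Q_1$. Let $f$ be the character of its $p$-permutation lift. For
$(g,h)\in P_1\times Q_1$, the value $f(g,h)$ is the number of lines fixed by
$(g,h)$, and $t(g,h)$ is a sum of that many roots of unity. Since $t$
vanishes unless $g$ is a $p$-element, we obtain $|f|\geq t$ on all of
$G_1\times Q_1$.

On the other hand, $\langle f,f\rangle$ is the dimension of the endomorphism
ring of $kG_1$ as a module for $G_1\times Q_1$. This is the dimension of the
centralizer of $Q_1$ in $kG_1=kH_1$. Therefore
\[ \langle f,f\rangle=\frac1{|Q_1|}\sum_{h\in Q_1}|\Cen_{H_1}(h)|
=\langle t,t\rangle . \]
Hence $f=t$ on $P_1\times Q_1$, and all the roots of unity above are equal
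to $1$.
\end{proof}

\begin{lem}\label{theta}
There is an isomorphism $\theta:Q\to P$ and a unit $u$ of $k\Pi$ such that
$uhu^{-1}=\theta(h)$ in $k\Pi$ for all $h\in Q$.
\end{lem}
\begin{proof}
Choose a basis of $M$ which is permuted by $P\times Q$. Both factors act
freely on it, so every orbit has length divisible by $|P|$. The sum of the
elements of $\bar G$ is fixed by $P\times Q$, so it is a $\ZZ_p$-combination
of orbit sums, and its augmentation is $|\bar G|$. Hence there is an orbit
of length $|P|$ whose elements have augmentation prime to $p$. Let $m$ be
one of them. Its stabilizer is the graph $\Delta$ of an isomorphism
$\theta:Q\to P$.

The image of $m$ in $k\Pi$ is fixed by $\Delta$ and has non-zero
augmentation. So $\Delta$ fixes an element $u$ of the basis \eqref{basis}.
This element is a unit, and $\theta(h)u=uh$ for all $h\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
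The Sylow subgroups $P$ and $Q$ are isomorphic by Lemma~\ref{theta}. Since
the augmentations agree, $\bar G$ and $\bar H$ have the same principal block
in $k\bar G=k\bar H$. By Proposition~\ref{perm}, this block is a
$p$-permutation module for $\bar G\times\bar H$. By a theorem of Puig, a
Morita equivalence between blocks which is induced by a $p$-permutation
bimodule preserves the fusion systems (\cite{Pu}; see also
\cite[Chapter 9]{Li}). The fusion system of a principal block is that of the
group, and it is unchanged when a normal $p'$-subgroup is factored out. So
$G/E$ and $H/E^*$ have isomorphic $p$-fusion systems.
\end{proof}

For the rest of the paper we assume the hypothesis of Theorem~B. Then $E$ is
the direct product of the non-abelian minimal normal subgroups
$E_1,\dots,E_r$ of $G$. By (b) and (c), $E^*$ is the direct product of the
minimal normal subgroups $E_i^*\cong E_i$ of $H$. Let $\Omega_i$ and
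$\Omega_i^*$ be the sets of simple direct factors of $E_i$ and $E_i^*$. All
members of these two sets are isomorphic to one simple group $S_i$, and
$\Out(S_i)$ is a $p'$-group. So an element of $P$ or $Q$ which fixes such a
factor induces the trivial outer automorphism on it.

\begin{lem}\label{sets}
For each $i$, the $Q$-set $\Omega_i^*$ is isomorphic to $\Omega_i$ with $Q$
acting through $\theta$.
\end{lem}
\begin{proof}
Let $d>0$ be minimal with $\Ho^d(S_i,k)\neq0$, and let $e$ be the dimension
of this space. Put $W=\Ho^d(E_i,k)$ and $W^*=\Ho^d(E_i^*,k)$. By the
K\"unneth formula, $W=\bigoplus_{S\in\Omega_i}\Ho^d(S,k)$. Inner
automorphisms act trivially on cohomology, so $W$ is, as a $kP$-module, the
sum of $e$ copies of the permutation module on $\Omega_i$. The same holds
for $W^*$, $Q$ and $\Omega_i^*$.

The part of degree $d$ of the algebra \eqref{ext} for $Y=E_i$ is a bimodule
over $k[G/E_i]=k[H/E_i^*]$. Tensoring with it is the functor $W\otimes_k-$
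for the diagonal action of $G$, and it is also the functor $W^*\otimes_k-$
for the diagonal action of $H$. Applying it $j$ times to the trivial module
gives isomorphisms of modules over the group algebra,
\begin{equation}\label{powers}
W^{\otimes j}\cong (W^*)^{\otimes j}\qquad(j\geq1).
\end{equation}
These are modules for $\Gamma=G/E\,\Cen_G(E)$ and for the corresponding
quotient $\Gamma^*$ of $H$. The image $A$ of $K$ in $\Gamma$ embeds in a
product of groups $\Out(S_i)$, so it is a $p'$-group. By (b), $A$ and the
corresponding subgroup $A^*$ of $\Gamma^*$ have the same averaging
idempotent $e_A$. Taking fixed points in \eqref{powers} thus gives one and
the same $k\Pi$-module $W_j=e_AW^{\otimes j}\cong e_{A^*}(W^*)^{\otimes j}$.

Let $U$ be a subgroup of $P$, and let $D$ be the centralizer in $A$ of the
image of $U$. The Brauer homomorphism takes $e_A$ to $e_D$. Hence
$W_j(U)=e_D\,W(U)^{\otimes j}$, and
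\[ \dim W_j(U)=\frac1{|D|}\sum_{a\in D}\psi(a)^j, \]
where $\psi$ is the Brauer character of $D$ on $W(U)$. Let $j$ tend to
infinity through multiples of $|A|$. An element $a$ with
$|\psi(a)|=\psi(1)$ acts as a scalar and contributes $\psi(1)^j$, and the
other elements contribute exponentially less. Therefore
\begin{equation}\label{marks}
\lim_j\,\bigl(\dim W_j(U)\bigr)^{1/j}=\psi(1)=e\,|\Omega_i^U| .
\end{equation}
The same argument, with $A^*$ and $W^*$, proves \eqref{marks} for subgroups
of $Q$ and the set $\Omega_i^*$.

By Lemma~\ref{theta}, the action of $Q$ on $W_j$ is equivalent to its action
through $\theta$. So $\dim W_j(U)=\dim W_j(\theta(U))$ for every subgroup
$U$ of $Q$. By \eqref{marks}, $U$ has as many fixed points on $\Omega_i^*$
as $\theta(U)$ has on $\Omega_i$. By Burnside's theorem on marks, the two
$Q$-sets are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem B]
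Let $\tilde P$ be the preimage of $P$ in $G$. It contains a Sylow
$p$-subgroup of $G$. Since $E$ has trivial center, the extension $\tilde P$
of $E$ by $P$ is determined by the homomorphism $P\to\Out(E)$. In each
$P$-orbit on $\Omega_i$, identify one factor with $S_i$, and carry this
identification to the other factors by elements of $\tilde P$. The
stabilizer of a factor induces only inner automorphisms on it. So
$P\to\Out(E)$ becomes the action by permutation of coordinates, and
\[ \tilde P\cong\Bigl(\prod_{i=1}^rS_i^{\Omega_i}\Bigr)\rtimes P . \]
In the same way the preimage of $Q$ in $H$ is isomorphic to
$\bigl(\prod_iS_i^{\Omega_i^*}\bigr)\rtimes Q$. These two groups are
isomorphic by Lemmas~\ref{theta} and \ref{sets}, and hence so are their
Sylow $p$-subgroups.
\end{proof}

\end{document}
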